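\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}

\title[The variational principle for one-dimensional fibers]{The conditional variational principle for all skew products with one-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37C45, 37B40, 37E25}
\keywords{fiber Bowen's topological entropy, Birkhoff average, generic point, random interval map, variational principle}

\begin{document}
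\begin{abstract}
We determine the fiber Bowen entropy of the level sets of Birkhoff averages for every skew product whose fiber maps are continuous self-maps of an interval, a circle or a finite graph, over an arbitrary ergodic base. No hyperbolicity, mixing, specification or smoothness is assumed, and the entropy may be infinite. On almost every fiber, the entropy of a level set is the supremum of the fiber entropies of the \emph{limits of ergodic measures} with the prescribed integral. An invariant measure of positive fiber entropy has generic points on typical fibers exactly when it is such a limit, and these limits form countably many convex sets. The formula fails for fibers of dimension two.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f$ be a continuous map of a compact metric space and $\varphi$ a continuous function. The conditional variational principle says that the points with Birkhoff average $\alpha$ form a set of Bowen entropy
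\begin{equation}\label{classical}
\sup\Big\{h_\mu(f):\ \mu\text{ is invariant},\ \int\varphi\,d\mu=\alpha\Big\}.
\end{equation}
It holds under specification \cite{TV} and under weaker gluing properties \cite{PS}.

For a forced system the same question is asked on a typical fiber. Feng and Shu \cite{FS} treated symbolic fibers. N.~Liu and X.~Liu \cite{LL} proved the fiber version of \eqref{classical} for skew products that are Anosov and mixing on fibers over a uniquely ergodic base. They identified the lack of a method for gluing orbits as an obstacle in the forced setting, and obtained one from hyperbolicity. Later work assumes either an almost sure fiber specification property, to get large deviations \cite{LZZ}, or upper semicontinuous entropy and differentiable pressure \cite[Theorem 5.8]{NT}. None of these hypotheses is available for a general forced logistic map, and \eqref{classical} itself can fail in dimension one (Section \ref{sharp}).

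For a single interval map the way forward is Blokh's spectral decomposition \cite{Bl}, together with his theorem that mixing implies specification (see also \cite{Bu}). That theory is built on periodic points and cycles of intervals, and a skew product over an aperiodic base has no periodic points. Under forcing, specification has been obtained for step skew products with expanding piecewise monotone fiber maps \cite{Sn}.

This paper solves the problem for one-dimensional fibers with no assumption on the dynamics. The correct formula is \eqref{classical} with invariant measures replaced by limits of ergodic measures. The gluing is not assumed: we derive it from the measure.

\subsection{Settings of system}
Let $M$ be a finite connected graph with its path metric $d$, for example an interval or a circle. Let $\theta$ be a homeomorphism of a compact metric space $(\Omega,d_\Omega)$ and $P$ any ergodic $\theta$-invariant probability measure. Let $\om\mapsto F_\om\in C(M,M)$ be Borel measurable. Put
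\[
\Theta(\om,x)=(\theta\om,F_\om x),\qquad F^n_\om=F_{\theta^{n-1}\om}\circ\dots\circ F_\om .
\]
These are the only standing assumptions.

Let $I_P$ be the set of $\Theta$-invariant probability measures with marginal $P$, and $I_P^e$ the set of its ergodic members. Write $h_\nu(F)\in[0,\infty]$ for the fiber entropy. Define
\[
\cL=\text{the weak$^*$ closure of }I_P^e,\qquad \cL_+=\{\nu\in\cL:\ h_\nu(F)>0\}.
\]
Lemma \ref{narrow} shows that $\cL\subset I_P$.

\subsection{Fiber Bowen's topological entropy}
Let $B_n(\om,x,\ep)$ be the open ball in the metric $d^n_\om(x,y)=\max_{0\le i<n}d(F^i_\om x,F^i_\om y)$. The entropy of $Z\subset M$ at scale $\ep$ is the infimum of the $s\ge0$ with the following property: for every $N$, there are countable covers of $Z$ by balls $B_{n_i}(\om,x_i,\ep)$ with $n_i\ge N$ and $\sum_ie^{-sn_i}$ arbitrarily small. Its limit as $\ep\to0$ is $h_{top}(F,Z,\om)$, as in \cite{Bo,LL}. The empty set has entropy $0$, and we put $\sup\emptyset=0$.

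\subsection{Conditional level sets of Birkhoff average}
Let $\E_n(\om,x)=\frac1n\sum_{i<n}\delta_{\Theta^i(\om,x)}$. The limit points of this sequence are the \emph{limit measures} of $(\om,x)$. For a probability measure $\nu$, a continuous $\varphi:\Omega\times M\to\mathbb R^k$ and $\alpha\in\mathbb R^k$, let
\[
G_\nu(\om)=\{x:\E_n(\om,x)\to\nu\},\qquad
K_{\varphi,\alpha}(\om)=\Big\{x:\int\varphi\,d\E_n(\om,x)\to\alpha\Big\}.
\]

\subsection{Main results}
\begin{theorem}\label{T1}
There is $\Omega_0\subset\Omega$ with $P(\Omega_0)=1$ such that for every $\om\in\Omega_0$, every continuous $\varphi:\Omega\times M\to\mathbb R^k$ and every $\alpha\in\mathbb R^k$,
\[
h_{top}(F,K_{\varphi,\alpha}(\om),\om)=\sup\Big\{h_\nu(F):\ \nu\in\cL,\ \int\varphi\,d\nu=\alpha\Big\}.
\]
\end{theorem}

The set $\Omega_0$ does not depend on $\varphi$ or $\alpha$. The same set serves in the next theorem.

\begin{theorem}\label{T2}
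For $\nu\in I_P$ with $h_\nu(F)>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\nu\in\cL$;
\item[(b)] $G_\nu(\om)\ne\emptyset$ for some $\om\in\Omega_0$;
\item[(c)] $h_{top}(F,G_\nu(\om),\om)=h_\nu(F)$ for every $\om\in\Omega_0$;
\item[(d)] there are $\mu_j\in I_P^e$ with $\mu_j\to\nu$ and $\liminf_jh_{\mu_j}(F)\ge h_\nu(F)$.
\end{enumerate}
\end{theorem}

Condition (a) says nothing about the entropy of the approximating measures. For general compact systems, approximation by ergodic measures does not imply approximation in entropy \cite{GK}. The third theorem is a spectral decomposition at the level of measures.

\begin{theorem}\label{T3}
The set $\cL_+$ is a disjoint union of at most countably many convex sets. Hence the spectrum in Theorem \ref{T1} is the supremum of at most countably many functions of $\alpha$, each concave on a convex set and zero elsewhere.
\end{theorem}

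Call $\Theta$ \emph{exact on fibers} if for every $\ga>0$ there is $N\ge1$ such that $F^N_\om J=M$ for all $\om$ and all continua $J$ of diameter at least $\ga$.

\begin{corollary}\label{C1}
If $\Theta$ is exact on fibers, then $\cL=I_P$. So in this case the formula of \cite{LL} holds unchanged.
\end{corollary}

These results complement \cite{LL} but do not contain it, since Anosov fibers have dimension at least two. Section \ref{sharp} shows that Theorems \ref{T1} and \ref{T2} are false in that dimension without further hypotheses. When $\Omega$ is a point the results are close to Blokh's theory. The contribution is the forced case.

The proof measures the size of a continuum by its mass for the fiber measures of $\nu$. This size cannot decrease under iteration. If $\nu\in\cL_+$, we show that all small neighborhoods of typical non-atomic points grow to exactly the same non-atomic mass. Consequently one can leave an orbit in exponentially many ways and then land on it again.

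Several auxiliary ideas are borrowed. Cutting an arc along an orbit comes from \cite{Bl,Bu}. The two entropy estimates adapt \cite{BK} and \cite{Bo}. The Moran construction follows \cite{TV,PS,LL}.

Section \ref{ex} gives examples and Section \ref{prelim} the tools. The theorems are proved in Section \ref{main}, and all lemmas in Section \ref{lemmas}.

\section{Examples}\label{ex}

\subsection{Forced logistic and circle maps}
The theorems apply to
\[
F_\om(x)=a(\om)x(1-x)\ \text{ on }[0,1],\qquad F_\om(x)=x+u(\om)+v(\om)\sin2\pi x\ \text{ on }\mathbb R/\mathbb Z,
\]
for all Borel functions $a:\Omega\to[0,4]$ and $u,v:\Omega\to\mathbb R$. The base may be an irrational rotation, a Bernoulli shift, or the natural extension of an expanding map. No parameter is excluded.

\subsection{Sharpness}\label{sharp}
Let $\Omega$ be a point. For $y\in[0,1]$, let $f_y$ be the odd map of $[-1,1]$ that takes the values $0,1,-y,1$ at $0,\frac13,\frac23,1$ and is affine between these points.

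The map $f_0$ preserves both halves of $[-1,1]$. The invariant measure $\nu_0=\frac12(\mathrm{Leb}|_{[0,1]}+\delta_{-1})$ has entropy $\frac12\log3$. It gives the observable $(x_+,x_-)$ the integral $(\frac14,\frac12)$, and no orbit has this average. So $\cL$ cannot be replaced by $I_P$ in Theorem \ref{T1}.

For $y>0$ the map $f_y$ is exact. Indeed, an interval grows by a factor at least $\frac32$ at each step until it contains two turning points. Its next image contains $[-y,y]$, and $f_y(x)=3x$ on $[-\frac13,\frac13]$. Let $m_y$ be the self-similar measure with equal weights for the three inverse branches of $f_y$ that map $[0,1]$ into itself. Then $m_y\to\mathrm{Leb}|_{[0,1]}$ as $y\to0$. By Corollary \ref{C1}, $\frac12(m_y+\delta_{-1})$ is a limit of ergodic measures of $f_y$.

Now let $T(x,y)=(f_y(x),y)$ on $[-1,1]\times[0,1]$. The measure $\nu_0\times\delta_0$ has positive entropy and is a limit of ergodic measures of $T$. Yet no orbit gives $(x_+,x_-,y)$ the average $(\frac14,\frac12,0)$. So Theorems \ref{T1} and \ref{T2} fail in dimension two.

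\section{Preliminary Definitions and Lemmas}\label{prelim}

\subsection{Random sets and empirical measures}
Measurability in $\om$ refers to the $P$-completion of the Borel $\sigma$-algebra. A \emph{random closed (open) set} is a measurable $Z\subset\Omega\times M$ with closed (open) fibers $Z_\om$. It is \emph{forward invariant} if $F_\om Z_\om\subset Z_{\theta\om}$ almost surely. Closures and interiors are taken in the fibers.

We use the projection theorem \cite[Theorem 2.12]{Cr}: if $Y$ is Polish, a measurable subset of $\Omega\times Y$ has measurable projection to $\Omega$. In particular, the fiberwise closure of an analytic subset of $\Omega\times M$ is a random closed set. The sets below are built from conditions stating that finitely many compact sets satisfy a Borel relation, so this gives their measurability. Null sets of $\om$ are always discarded together with their orbits.

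Let $\rho\le1$ be the Kantorovich distance between probability measures on $\Omega\times M$ for the metric $\min(1,d_\Omega+d)$. It is convex. If $d(F^i_\om x,F^i_\om y)\le\ga$ for all but $\tau n$ of the times $i<n$, then $\rho(\E_n(\om,x),\E_n(\om,y))\le\ga+\tau$.

We also need to record time. Put
\[
\hat\E_n(\om,x)=\frac1n\sum_{i<n}\delta_{(i/n,\,\Theta^i(\om,x))},
\]
a measure on $[0,1]\times\Omega\times M$. The limit points of this sequence are the \emph{profiles} of $(\om,x)$. They have Lebesgue marginal on $[0,1]$. The projection of such a measure $\lambda$ to $\Omega\times M$ is written $\bar\lambda$.

\begin{lemma}\label{narrow}
The set $I_P$ is closed. Let $\psi(s,\om,x)$ be bounded, measurable, and lower semicontinuous in $(s,x)$.
\begin{enumerate}
\item The map $\lambda\mapsto\int\psi\,d\lambda$ is lower semicontinuous on the probability measures with marginal $P$.
\item For a.e.\ $\om$: if $n_j\to\infty$ and $\hat\E_{n_j}(\om,x_j)\to\lambda$, then $\bar\lambda\in I_P$ and
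$\liminf_j\int\psi\,d\hat\E_{n_j}(\om,x_j)\ge\int\psi\,d\lambda$.
\end{enumerate}
\end{lemma}

Let $Z$ be a forward invariant random closed set. Taking $\psi=1-1_Z$, we get for a.e.\ $\om$ and all $x$:
\begin{equation}\label{enter}
\text{if the orbit of $(\om,x)$ enters $Z$, then its limit measures give $Z$ full mass.}
\end{equation}

\subsection{Fiber measure theoretic entropy}
Every $\nu\in I_P$ has a Borel disintegration with $(F_\om)_*\nu_\om=\nu_{\theta\om}$. For a finite Borel partition $\xi$ of $M$, let $\xi^n_\om=\bigvee_{i<n}(F^i_\om)^{-1}\xi$. We label its cells by words of length $n$. Then
\[
h_\nu(F,\xi)=\lim_n\frac1n\int H_{\nu_\om}(\xi^n_\om)\,dP,\qquad h_\nu(F)=\sup_\xi h_\nu(F,\xi).
\]
We use three standard facts \cite{Bog,KL,Zh}.
\begin{itemize}
\item The supremum may be restricted to partitions with $\nu(\Omega\times\partial\xi)=0$.
\item $h_\nu(F)$ is the average of the fiber entropies of the ergodic components of $\nu$. In particular it is affine in $\nu$.
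\item (Shannon--McMillan--Breiman.) The sequence $-\frac1n\log\nu_\om(\xi^n_\om(x))$ converges $\nu$-a.e.\ to a function with integral $h_\nu(F,\xi)$.
\end{itemize}
Let $D_n(\om,x,\ep)$ be the set of $y$ such that $d(F^i_\om x,F^i_\om y)>\ep$ for at most $\ep n$ times $i<n$. Put
\[
h_\ep(\om,x)=\liminf_n-\tfrac1n\log\nu_\om(D_n(\om,x,\ep)).
\]

\begin{lemma}\label{local}
For every $\nu\in I_P$, $\ \lim_{\ep\to0}\int h_\ep\,d\nu\ge h_\nu(F)$.
\end{lemma}

\begin{lemma}\label{bowen}
For a.e.\ $\om$ and every $t\ge0$, the points $x$ such that $(\om,x)$ has a limit measure of fiber entropy at most $t$ form a set of entropy at most $t$.
\end{lemma}

Let $X_\nu=\{(\om,x):\nu_\om\{x\}=0\}$ and $\sigma=\nu|_{X_\nu}$. The function $\nu_\om\{x\}$ does not decrease along orbits, so it is invariant $\nu$-a.e. Hence $\sigma$ is invariant. Its fiber measures $\sigma_\om$ have no atoms. For compact $J$,
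\begin{equation}\label{mono}
\nu_{\theta\om}(F_\om J)\ge\nu_\om(J),\qquad\sigma_{\theta\om}(F_\om J)\ge\sigma_\om(J).
\end{equation}
Since $h_\ep=0$ outside $X_\nu$, Lemma \ref{local} shows that $\sigma\ne0$ whenever $h_\nu(F)>0$.

\subsection{Continua in a graph}
We subdivide $M$ so that each of its $e_M$ edges is an arc. A \emph{rational arc} is an arc inside an open edge whose endpoints have rational coordinates. A continuum is a nonempty compact connected set. Connected subsets of $M$ are arcwise connected and have finite boundary.

\begin{lemma}\label{graph}
Let $m$ be a finite measure on $M$ and $\delta>0$.
\begin{enumerate}
\item For any family of continua of mass at least $\delta$, the closure of their union differs from the union of their interiors by a countable set.
\item Suppose that $m$ has no atoms. Cut each edge into consecutive arcs of mass $\delta/(4e_M)$, discarding a remainder. Every continuum of mass at least $\delta$ contains one of these arcs.
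\end{enumerate}
\end{lemma}

Suppose that certain continua over each $\om$ are declared \emph{heavy}, and that images of heavy continua are heavy. Call $(\om,x)$ \emph{$\ga$-safe} if every continuum containing $x$ and a point at distance at least $\ga$ from $x$ is heavy over $\om$.

\begin{lemma}\label{follow}
Let $J$ be heavy over $\om$, $x\in J$ and $n\ge0$. There is a compact set $E$ with $x\in E\subset J$ such that $F^n_\om E$ is a heavy continuum, and $d(F^i_\om z,F^i_\om x)\le\ga$ whenever $z\in E$, $i<n$ and $\Theta^i(\om,x)$ is $\ga$-safe.
\end{lemma}

For $m\in\{\nu,\sigma\}$, call a continuum $J$ \emph{$(m,N,\delta)$-heavy} over $\om$ if $m_{\theta^N\om}(F^N_\om J)\ge\delta$. By \eqref{mono} this passes to images. The corresponding safe points are called \emph{$(m,N,\delta,\ga)$-safe}.

Almost every point of a non-atomic measure on $M$ lies in an open edge, and all its one-sided neighborhoods have positive mass. So for each $\ga$, $\sigma$-a.e.\ point is $(\sigma,0,\delta,\ga)$-safe for small $\delta$. By the ergodic theorem, along $\sigma$-a.e.\ orbit
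\begin{equation}\label{freq}
\text{the frequency of $(\sigma,0,\delta,\ga)$-safe points tends to $1$ as $\delta\to0$.}
\end{equation}

\subsection{A gluing property for one measure}
\begin{definition}
A \emph{scaffold} assigns measurably to a.e.\ $\om$ a class of \emph{large} compact sets and a finite list of nonempty \emph{standard} compact sets. We require that $M$ is large, that images of large sets are large, and that every large set contains a standard set.

A compact set $J$ \emph{branches over $\om$ in time $n$ with data $(\nu,h,\ep,\ga)$} if it contains at least $e^{hn}$ compact sets $E$, called branches, such that:
\begin{itemize}
\item distinct branches are at $d^n_\om$-distance at least $\ep$;
\item $F^n_\om E$ is large over $\theta^n\om$;
\item $\rho(\E_n(\om,z),\nu)\le\ga$ for all $z\in E$.
\end{itemize}
Let $\Omega_n(\nu,h,\ep,\ga)$ be the set of $\om$ over which every standard set branches in this way. For $h\ge0$, the measure $\nu$ is \emph{$(h,\ep)$-glueable} if $P(\Omega_n(\nu,h,\ep,\ga))\to1$ as $n\to\infty$, for every $\ga>0$.
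\end{definition}

Suppose that $E$ is compact and that $F^t_\om E$ contains a standard set which branches over $\theta^t\om$ in time $n$. To \emph{refine} $E$ at time $t$ is to replace it by the sets $E\cap(F^t_\om)^{-1}E'$, where $E'$ runs over the branches. The map $F^t_\om$ sends such a set onto $E'$, so its image at time $t+n$ is large. \emph{Idling}, that is, letting time pass without changing $E$, also keeps a large image large.

Refining in time $\lfloor sn\rfloor$ for one measure and then in time $n-\lfloor sn\rfloor$ for another shows that, for a fixed scaffold,
\begin{equation}\label{convex}
\text{the $(0,\ep)$-glueable measures form a convex set, which is independent of $\ep$.}
\end{equation}

\begin{lemma}\label{moran}
Fix a scaffold. There is a set of full measure of $\om$ on which, for all $h,\ep$ and every $(h,\ep)$-glueable $\nu$, we have $h_{top}(F,G_\nu(\om),\om)\ge h$.
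\end{lemma}

\begin{lemma}\label{erg}
If $\nu$ is $(h,\ep)$-glueable and $0<\ga<1$, there is $\mu\in I_P^e$ with $\rho(\mu,\nu)\le3\ga$ and $h_\mu(F)\ge(1-\ga)^2h$.
\end{lemma}

\section{Proof of Main results}\label{main}

\subsection{Admissible measures}
Let $\cR$ be the set of probability measures $\lambda$ on $[0,1]\times\Omega\times M$ such that, for every open $U\ni\lambda$, almost every fiber contains a point with a profile in $U$. This set is closed. By Lemma \ref{narrow}, $\bar\lambda\in I_P$ for $\lambda\in\cR$.

\begin{lemma}\label{R}
For a.e.\ $\om$, all profiles of all points over $\om$ belong to $\cR$. Moreover, let $\lambda\in\cR$ and $\nu=\bar\lambda$.
\begin{enumerate}
\item If $Z$ is a forward invariant random closed set and $\nu(\operatorname{int}Z)>0$, then $\nu(Z)=1$.
\item Let $U\ni\lambda$ be open. For a.e.\ $\om$, every open set of positive $\nu_\om$-mass contains a point with a profile in $U$.
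\end{enumerate}
\end{lemma}

\begin{definition}
A measure $\nu\in I_P$ is \emph{admissible} if $h_\nu(F)>0$ and $\nu=\bar\lambda$ for some $\lambda\in\cR$ with
\begin{equation}\label{adm}
\lambda((a,1]\times X_\nu)>0\quad\text{for every }0\le a<1.
\end{equation}
\end{definition}

Condition \eqref{adm} will allow us to leave an orbit segment close to its end.

A point generic for $\mu$ has the single profile $\mathrm{Leb}\times\mu$. If $\mu\in I^e_P$, such points exist in almost every fiber. Since $\cR$ is closed, $\mathrm{Leb}\times\nu\in\cR$ for all $\nu\in\cL$. Therefore
\begin{equation}\label{Ladm}
\text{every $\nu\in\cL_+$ is admissible.}
\end{equation}

\begin{lemma}\label{select}
For a.e.\ $\om$ and every $x$: if all limit measures of $(\om,x)$ have positive fiber entropy, then one of them is admissible.
\end{lemma}

\subsection{Admissible measures are glueable}
Fix an admissible $\nu=\bar\lambda$. By \eqref{mono}, the limit
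\[
g_\om(J)=\lim_n\sigma_{\theta^n\om}(F^n_\om J)
\]
exists for every continuum $J$, and $g_{\theta\om}(F_\om J)=g_\om(J)$. The next lemma takes the place of mixing.

\begin{lemma}\label{growth}
There is $c>0$ such that for a.e.\ $\om$:
\begin{enumerate}
\item every continuum $J$ has $g_\om(J)=0$ or $g_\om(J)\ge c$;
\item $\sigma_\om$-a.e.\ point is interior to a continuum $J$ with $g_\om(J)=c$;
\item for all $\delta,\ga\in(0,1)$, with $L'=\lceil(1-\ga)L\rceil$,
\[
\liminf_{L\to\infty}\ \inf\big\{\sigma_{\theta^L\om}(F^{L-L'}_{\theta^{L'}\om}J):\ J\text{ a continuum},\ \sigma_{\theta^{L'}\om}(J)\ge\delta\big\}\ge c.
\]
\end{enumerate}
\end{lemma}

The \emph{scaffold of $\nu$} is defined as follows. The large sets are the continua of $\sigma_\om$-mass at least $c/2$. The standard sets are the arcs of $\sigma_\om$-mass $c'=c/(8e_M)$ given by Lemma \ref{graph}(2), each cut being made at the first possible point.

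The following lemma lets us follow any orbit whose statistics are close to $\nu$.

\begin{lemma}\label{safe}
For every $\ga>0$ there are $N\ge1$, $\delta\in(0,c']$, a random open set $S$ with $\nu(S)>1-\ga$, and a forward invariant random closed set $Z$ with $\nu(Z)<1$, such that all points of $S\setminus Z$ are $(\nu,N,\delta,\ga)$-safe.
\end{lemma}

Next we describe where an orbit can be left and rejoined. Fix $\ep\in(0,1)$, $H\ge1$, $0<\ga<\ep/4$ and $\delta>0$. An open rational arc $W$ is a \emph{switch of length $L$ and multiplicity $b$ over $\om$} if there is a closed rational arc $Q$ with $\overline W\subset\operatorname{int}Q$ and $\nu_\om(Q)<\delta$, such that each of the two components of $Q\setminus W$ contains $b$ compact sets $E$ with these properties:
\begin{itemize}
\item distinct ones among the $b$ sets are at $d^L_\om$-distance at least $\ep/2$;
\item $F^L_\om E$ is large and contains $F^L_\om W$;
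\item $\rho(\E_L(\om,z),\E_L(\om,x))\le5\ga$ for all $z\in E$ and $x\in W$.
\end{itemize}
Let $b_L(\om,x)$ be the largest $b\le\lceil e^{HL}\rceil$ such that $x$ lies in such a switch, or $0$ if there is none. This function is measurable, and lower semicontinuous in $x$.

\begin{lemma}\label{switch}
Let $u=\max\{0,\min(h_\ep,H)-\ga\}$. Then $\sigma\{b_L<e^{Lu}\}\to0$ as $L\to\infty$.
\end{lemma}

\begin{proposition}\label{key}
Let $\nu$ be admissible and $0<h<h_\nu(F)$. Then $\nu$ is $(h,\ep/2)$-glueable for its scaffold, for some $\ep>0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of constants.} By Lemma \ref{local}, choose $\ep\in(0,1)$ and $H\ge1$ with
\[
h_1:=\int\min(h_\ep,H)\,d\nu>h.
\]
Let $\ga<\ep/4$ be small. Constants in $O(\ga)$ depend only on $H$. Take $N,\delta,S,Z$ from Lemma \ref{safe}, and define $b_L$ with this $\delta$. For a sufficiently large $L>N/\ga$,
\begin{equation}\label{Lchoice}
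\frac1L\int\log^+b_L\,d\bar\lambda>h_1-2\ga,\qquad\lambda\big((1-\ga,1]\times\{b_L\ge1\}\big)>0.
\end{equation}
The first inequality follows from Lemma \ref{switch}, since $h_\ep=0$ outside $X_\nu$. The second follows from \eqref{adm}, since $\sigma\{b_L=0\}\to0$.

\emph{Step 2. A reference orbit in every standard arc.} Besides \eqref{Lchoice}, $\lambda$ satisfies
\begin{equation}\label{open}
\rho(\bar\lambda,\nu)<\ga,\qquad\bar\lambda(S)>1-\ga,\qquad\bar\lambda(Z)<1.
\end{equation}
By Lemma \ref{narrow}(1), there is an open $U\ni\lambda$ whose members with marginal $P$ satisfy all five inequalities.

Fix a typical $\om$ and a standard arc $J$ over $\om$. By Lemma \ref{R}(2), some $x\in J$ has a profile in $U$. By \eqref{enter} its orbit never enters $Z$. By Lemma \ref{narrow}(2), $\hat\E_{n'}(\om,x)$ satisfies \eqref{Lchoice} and \eqref{open} for infinitely many $n'$.

Write $x_i=F^i_\om x$ and $b(i)=b_L(\theta^i\om,x_i)$. For each such $n'$ choose $n\in((1-\ga)n',n')$ with $b(n)\ge1$. This gives arbitrarily large $n$ for which all but $O(\ga)n$ of the first $n$ iterates are $(\nu,N,\delta,\ga)$-safe, and
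\begin{equation}\label{ref}
\rho(\E_n(\om,x),\nu)=O(\ga),\qquad\sum_{i<n}\log^+b(i)\ge(h_1-O(\ga))Ln,\qquad b(n)\ge1.
\end{equation}

\emph{Step 3. Leaving and rejoining the reference orbit.} Some residue class modulo $L+N$ carries at least the fraction $1/(L+N)$ of the sum in \eqref{ref}. Let $\mathcal T$ consist of $n$ and of those $i\in[N,n-L-N]$ in this class with $b(i)\ge1$. Elements of $\mathcal T$ differ by at least $L+N$. For large $n$,
\begin{equation}\label{count}
\sum_{i\in\mathcal T}\log b(i)\ge(h_1-O(\ga))(n+L).
\end{equation}

We construct compact subsets of $J$ inductively. At a time $a$ equal to $0$, or to $i+L$ with $i\in\mathcal T$, each current set $E$ will have the following property: $F^a_\om E$ is a continuum of $\nu_{\theta^a\om}$-mass at least $\delta$ that contains $x_a$. This holds for $E=J$ and $a=0$.

Let $i$ be the next element of $\mathcal T$, so that $i-N\ge a$. Apply Lemma \ref{follow} to $F^a_\om E$ and $x_a$ from time $a$ to time $i-N$, and replace $E$ by its intersection with the preimage of the resulting set. The image at time $i-N$ is now $(\nu,N,\delta)$-heavy. So $F^i_\om E$ is a continuum of mass at least $\delta$ that contains $x_i$.

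Take a switch $W\ni x_i$ of multiplicity $b(i)$, with its arc $Q$. Since $Q$ has mass less than $\delta$, the continuum $F^i_\om E$ is not contained in $Q$. It therefore contains a component of $Q\setminus W$. Split $E$ by pulling back the $b(i)$ compact sets in this component. At time $i+L$ each new set has a large image that contains $x_{i+L}$. This completes the induction step.

We end with $\prod_{i\in\mathcal T}b(i)$ sets. They have large images at time $n+L$, and mutual $d^{n+L}_\om$-distances at least $\ep/2$. Let $z$ belong to one of them. On each window $[i,i+L)$ with $i\in\mathcal T$, the empirical measures of $z$ and $x$ are $5\ga$-close. Outside the windows the two orbits are $\ga$-close, except at unsafe times and during the $N$ steps before each window. Hence $\rho(\E_{n+L}(\om,z),\nu)=O(\ga)$.

Together with \eqref{count}, this shows that over a.e.\ $\om$ every standard arc branches in some time, with data
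\begin{equation}\label{data}
(\nu,\ h_2,\ \ep/2,\ O(\ga)),\qquad h_2=h_1-O(\ga).
\end{equation}

\emph{Step 4. A common branching time.} Choose $T$ so that the set $\Omega'$ over which every standard arc branches in some time at most $T$, with data \eqref{data}, has $P(\Omega')>1-\ga$. Fix a typical $\om$ and a standard arc, and refine the arc once at time $0$ by Step 3.

Given a large $n$, continue with each set separately until time $n$. A set that has reached time $t$ is refined, in time at most $T$, if $\theta^t\om\in\Omega'$ and $t\le n-T$. Otherwise it idles for one step. By the ergodic theorem each final set has idled for at most $2\ga n$ steps. So the empirical measures of its points are $O(\ga)$-close to $\nu$.

Give the initial arc weight $1$, and split the weight equally at each refinement. Every final set has weight at most $e^{-h_2(1-2\ga)n}$. If $\ga$ is small, there are therefore at least $e^{hn}$ final sets. Any two of them were separated by $\ep/2$ at some refinement. Thus a.e.\ $\om$ belongs to $\Omega_n(\nu,h,\ep/2,O(\ga))$ for all large $n$. Since $\ga$ is arbitrarily small, the proposition follows.
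\end{proof}

Proposition \ref{key}, Lemma \ref{erg} and \eqref{Ladm} give
\begin{equation}\label{same}
\cL_+=\{\text{admissible measures}\}.
\end{equation}

\subsection{Proof of Theorem \ref{T3}}\label{classes}
For $\nu,\nu'\in\cL_+$, write $\nu\sim\nu'$ if for a.e.\ $\om$ their functions $g_\om$ and $g'_\om$ vanish on the same continua.

\emph{There are countably many classes.} For each $\nu$, choose a finite family $\mathcal A_\nu$ of rational arcs and a set $\Omega_\nu$ of positive measure, such that over $\Omega_\nu$ every arc of $\mathcal A_\nu$ has positive $\sigma_\om$-mass and every standard arc contains an arc of $\mathcal A_\nu$. This is possible because there are only countably many finite families.

Suppose that $\mathcal A_\nu=\mathcal A_{\nu'}$ and $P(\Omega_\nu\cap\Omega_{\nu'})>0$. If $g_\om(J)>0$, then $F^n_\om J$ is large for all large $n$, by Lemma \ref{growth}(1). For typical $\om$, one of these $n$ has $\theta^n\om\in\Omega_\nu\cap\Omega_{\nu'}$. Then $F^n_\om J$ contains an arc of $\mathcal A_{\nu'}$, so $g'_\om(J)>0$. By symmetry, $\nu\sim\nu'$. Inequivalent measures with the same family thus have essentially disjoint sets $\Omega_\nu$, and the claim follows.

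\emph{Change of scaffold.} Let $\nu\sim\nu'$, and let $\nu$ be $(h,\ep)$-glueable for its own scaffold. We claim that it is $(h',\ep)$-glueable for the scaffold of $\nu'$ whenever $0\le h'<h$.

Given $\ga$, Lemma \ref{growth}(1) provides $T$ and a set $\Omega'$ with $P(\Omega')>1-\ga$, over which $F^T_\om$ maps each standard arc of either scaffold onto a large set of the other. Suppose that $\om$ and $\theta^{n-T}\om$ lie in $\Omega'$, and that $\theta^T\om\in\Omega_{n-2T}(\nu,h,\ep,\ga)$ for the scaffold of $\nu$. Idle for $T$ steps, refine, and idle for $T$ steps. For large $n$, this shows that every standard arc of $\nu'$ branches over $\om$ in time $n$ with data $(\nu,h',\ep,2\ga)$. These $\om$ have probability at least $1-3\ga$ for large $n$. Since $\ga$ is arbitrary, the claim follows.

\emph{Each class is convex.} Let $\nu\sim\nu'$ and $\nu''=s\nu+(1-s)\nu'$ with $0<s<1$. By the change of scaffold and \eqref{convex}, $\nu''$ is $(0,\ep)$-glueable. Lemma \ref{erg} gives $\nu''\in\cL$. Its entropy is positive, and $g''=sg+(1-s)g'$. So $\nu''\in\cL_+$ and $\nu''\sim\nu$.

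Finally, entropy is affine. So its supremum over the measures of one class with $\int\varphi\,d\nu=\alpha$ is concave in $\alpha$, on the convex set of values attained by that class. \qed

\subsection{Proof of Theorem \ref{T2}}
Choose a representative in each of the countably many classes. Let $\Omega_0$ be a set of full measure on which Lemmas \ref{bowen} and \ref{select} hold, the first assertion of Lemma \ref{R} holds, and Lemma \ref{moran} holds for the scaffold of every representative.

Assume (a). By \eqref{same}, Proposition \ref{key} and Section \ref{classes}, for every $0<h<h_\nu(F)$ there is $\ep$ such that $\nu$ is $(h,\ep)$-glueable for the scaffold of its representative. Lemmas \ref{moran} and \ref{bowen} give (c), and Lemma \ref{erg} gives (d).

Clearly (d) implies (a), and (c) implies (b). If (b) holds, then $\mathrm{Leb}\times\nu\in\cR$. So $\nu$ is admissible, and (a) follows from \eqref{same}. \qed

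\subsection{Proof of Theorem \ref{T1}}
Let $\om\in\Omega_0$, and let $t$ be the supremum in the statement. If $\nu\in\cL_+$ and $\int\varphi\,d\nu=\alpha$, then $G_\nu(\om)\subset K_{\varphi,\alpha}(\om)$. By Theorem \ref{T2}, the level set has entropy at least $t$.

Suppose that its entropy exceeds $t$. By Lemma \ref{bowen}, it contains a point all of whose limit measures have entropy greater than $t\ge0$. By Lemma \ref{select} and \eqref{same}, one of them lies in $\cL$. This measure gives $\varphi$ the integral $\alpha$, contradicting the definition of $t$. \qed

\subsection{Proof of Corollary \ref{C1}}
All $F_\om$ are onto. Use the scaffold in which $M$ is the only large set and the only standard set. Given $\ga$, take $N$ from the definition of exactness, and call $J$ heavy over $\om$ if $F^N_\om J=M$. Then every point is $\ga$-safe.

Let $\mu\in I_P^e$. Apply Lemma \ref{follow} to $J=M$ and a $\mu$-generic point, for $n-N$ steps. This shows that $\mu$ is $(0,1)$-glueable. By \eqref{convex} and Lemma \ref{erg}, $\cL$ contains all finite convex combinations of ergodic measures. These are dense in $I_P$. \qed

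\section{Proof of Lemmas}\label{lemmas}

\subsection{Proof of Lemmas in Section \ref{prelim}}

\begin{proof}[Proof of Lemma \ref{narrow}]
First let $\psi$ be continuous in $(s,x)$. It defines an element of $L^1(P;C([0,1]\times M))$. So there are jointly continuous $\psi_k$ such that $r_k(\om)=\sup_{s,x}|\psi-\psi_k|$ has integral less than $1/k$. Hence $\int\psi\,d\lambda$ is continuous on the measures with marginal $P$.

Suppose that $\om$ is generic for $P$ and satisfies the ergodic theorem for every $r_k$. Then the limit $\lambda$ in (2) has marginal $P$, and $\int\psi\,d\hat\E_{n_j}(\om,x_j)\to\int\psi\,d\lambda$.

Apply these facts to $\psi=\chi\circ\Theta-\chi$, with $\chi$ in a countable dense subset of $C(\Omega\times M)$. It follows that $I_P$ is closed and that $\bar\lambda\in I_P$.

A general $\psi$ is the increasing limit of the functions $\inf_{s',x'}\{\psi(s',\om,x')+k|s-s'|+kd(x,x')\}$. These are measurable in $\om$ and continuous in $(s,x)$. Monotone convergence gives (1) and (2).
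\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\nu(\Omega\times\partial\xi)=0$, and let $\hat h$ be the Shannon--McMillan--Breiman limit for $\xi$. The function $h_\ep$ increases as $\ep$ decreases. So it is enough to show that $\lim_{\ep\to0}h_\ep\ge\hat h$ almost everywhere.

Fix a small $\tau>0$. Call two words of length $n$ neighbors if they differ in at most $\tau n$ places. A word has at most $e^{\kappa n}$ neighbors, where $\kappa=\kappa(\tau)>0$ tends to $0$ with $\tau$. Fix $s>0$, and call a word fat over $\om$ if its cell has $\nu_\om$-mass greater than $e^{-(s-2\kappa)n}$.

There are at most $e^{(s-2\kappa)n}$ fat words. So the cells of mass at most $e^{-sn}$ that have a fat neighbor have total mass at most $e^{-\kappa n}$. By the Borel--Cantelli lemma, for a.e.\ point with $\hat h>s$, the word of the point has no fat neighbor once $n$ is large.

For a.e.\ point, the frequency of visits to the closed $\ep$-neighborhood of $\partial\xi$ tends to $0$ with $\ep$. For small $\ep$ and large $n$, the words of all points of $D_n(\om,x,\ep)$ are then neighbors of the word of $x$. Hence $\nu_\om(D_n(\om,x,\ep))\le e^{-(s-3\kappa)n}$. Letting $s$ and $\tau$ range over the rationals finishes the proof.
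\end{proof}

\begin{proof}[Proof of Lemma \ref{bowen}]
Fix rational numbers $t\ge0$ and $\ep,\ga>0$. Let $\nu\in I_P$ have $h_\nu(F)\le t$. Choose $\xi$ of diameter less than $\ep$ with $\nu(\Omega\times\partial\xi)=0$. On words $w$ of length $L$, define the probability vector
\[
q_\om(w)=\tfrac12\nu_\om(\text{cell of }w)+\tfrac12|\xi|^{-L}.
\]
Let $\ell(\om,x)\ge0$ be the maximum of $-\log q_\om(w)$ over the cells whose closure contains $x$. This function is bounded, and upper semicontinuous in $x$. For large $L$,
\[
\int\ell\,d\nu\le\int H_{\nu_\om}(\xi^L_\om)\,dP+\log2<L(t+\ga).
\]
By Lemma \ref{narrow}(1), $\nu$ has an open neighborhood $U$ such that $\int\ell\,d\nu'<L(t+\ga)$ for all $\nu'\in\overline U$ with marginal $P$. By Lemma \ref{narrow}(2) and compactness, for a.e.\ $\om$, all large $n$ and all $x$,
\[
\E_n(\om,x)\in U\quad\Longrightarrow\quad\sum_{i<n}\ell(\Theta^i(\om,x))\le nL(t+\ga).
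\]

For such an $x$, the sum over some residue class modulo $L$ is at most $n(t+\ga)$. Read the word of $x$ in complete blocks of length $L$ starting at the times $i$ of this class. The product of the probabilities $q_{\theta^i\om}$ of these blocks is at least $e^{-n(t+\ga)}$. Fewer than $2L$ letters are left over. So at most $L|\xi|^{2L}e^{n(t+\ga)}$ words of length $n$ occur.

Each cell lies in one ball $B_n(\om,\cdot,\ep)$. Summing over large $n$, we see that the points with a limit measure in $U$ have entropy at most $t+\ga$ at scale $\ep$. Countably many such $U$ cover $\{\nu\in I_P:h_\nu(F)\le t\}$, and the bound passes to countable unions. Let $\ga,\ep\to0$. Real $t$ follows from rational $t$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{graph}]
(1) Each component of the union has mass at least $\delta$. So there are finitely many components, and the closure adds finitely many points. Only finitely many members of the family are single points. Let $A$ be the union of the interiors. Every other point of the union that is not in $A$ is an endpoint of an open arc contained in $A$. It thus lies on the finite boundary of one of the countably many components of $A$.

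(2) A continuum meets each edge in at most two components. So it contains an arc of mass at least $\delta/(2e_M)$ inside one edge. This arc contains one of the given arcs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{follow}]
Put $J_0=J$, and suppose that $J_i\ni F^i_\om x$ is heavy. If $\Theta^i(\om,x)$ is safe and $J_i$ leaves the closed $\ga$-ball around $F^i_\om x$, let $J_i'$ be an arc in $J_i$ that starts at $F^i_\om x$ and stops at its first point at distance $\ga$. Otherwise let $J_i'=J_i$. In both cases $J_i'$ is heavy. Put $J_{i+1}=F_{\theta^i\om}J_i'$. The set $E=\{z\in J:F^i_\om z\in J_i'\text{ for }i<n\}$ is compact, contains $x$, and satisfies $F^n_\om E=J_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moran}]
It is enough to treat one rational pair $(h,\ep)$. Choose a countable dense subset $\mathcal D$ of the set of $(h,\ep)$-glueable measures. Let $\om$ satisfy the ergodic theorem for all the sets $\Omega_n(\nu',h,\ep,1/k)$ with $\nu'\in\mathcal D$.

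Given a glueable $\nu$, take $\nu_k\in\mathcal D$ converging to $\nu$. Choose $n_k$ so that $A_k=\Omega_{n_k}(\nu_k,h,\ep,1/k)$ has measure greater than $1-1/k$. Put $t_1=0$. For $k\ge2$, choose $t_k\ge k(t_{k-1}+n_1+\dots+n_k)$ such that
\[
\#\{i<t:\theta^i\om\notin A_k\}\le t/k\quad\text{for all }t\ge t_k.
\]
Start from $M$ at time $0$. Suppose that the current time $t$ lies in $[t_k,t_{k+1})$. If $\theta^t\om\in A_k$, refine every current set into exactly $\lceil e^{hn_k}\rceil$ sets and pass to time $t+n_k$. Otherwise idle for one step.

For $t\in[t_k,t_{k+1})$, all but $O(t/k)$ of the times before $t$ belong to completed refinements with index $k-1$ or $k$. Hence the nested intersection $Y$ of the construction lies in $G_\nu(\om)$. Moreover, the refinements completed by time $t$ produce at least $e^{ht-o(t)}$ sets, at mutual $d^t_\om$-distance at least $\ep$.

Choose one point in each set of a given generation, and let $m$ be a weak$^*$ limit of the uniform measures on these points. Then $m(Y)=1$, and $m$ gives equal mass to the sets of each generation. So $m(B_t(\om,x,\ep/2))\le e^{-ht+o(t)}$, uniformly in $x$. For $s<h$, every cover of $Y$ by such balls with large lengths $l_i$ therefore has $\sum_ie^{-sl_i}\ge1$. Thus $Y$ has entropy at least $h$.
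\end{proof}

\begin{proof}[Proof of Lemma \ref{erg}]
Suppose first that $P$ is aperiodic. Choose $n$ so that $\Omega'=\Omega_n(\nu,h,\ep,\ga)$ has measure greater than $1-\ga$. The strong Rokhlin lemma gives a tower of height $n$ and measure greater than $1-\ga$ whose base is independent of $\Omega'$. Let $A$ be the intersection of this base with $\Omega'$. Visits to $A$ are at least $n$ steps apart, and $nP(A)>(1-\ga)^2$. Put
\[
Z_\om=\{x:\ \rho(\E_n(\Theta^i(\om,x)),\nu)\le\ga\text{ whenever }i\ge0\text{ and }\theta^i\om\in A\}.
\]
This is a forward invariant random closed set.

Refine at every visit to $A$. The proof of Lemma \ref{moran} shows that, for a.e.\ $\om$, the set $Z_\om$ is nonempty and has entropy at least $nP(A)h$. By Lemma \ref{bowen} and \eqref{enter}, some measure in $I_P$ is carried by $Z$ and has entropy at least $(1-\ga)^2h$. The same is then true of one of its ergodic components $\mu$. A $\mu$-typical orbit spends a proportion $nP(A)>1-2\ga$ of its time in blocks whose empirical measures are $\ga$-close to $\nu$. So $\rho(\mu,\nu)\le3\ga$.

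If $P$ is periodic, build the tower in the product of the base with an irrational rotation. This product is ergodic and aperiodic. The same argument gives an ergodic measure over it, which we project to $\Omega\times M$. The projection is ergodic. Its fiber entropy is no smaller, because it is conditioned on a smaller $\sigma$-algebra.
\end{proof}

\subsection{Proof of Lemmas in Section \ref{main}}

\begin{proof}[Proof of Lemma \ref{R}]
For open $U$, let $B_U$ be the Borel set of points with a profile in $U$. A point and its image have the same profiles. So the projection of $B_U$ to $\Omega$ is forward invariant, and has measure $0$ or $1$. Discard the projections of measure $0$, for $U$ in a countable base. Over the remaining $\om$, all profiles lie in $\cR$.

(1) Suppose that $\nu(Z)<1$. By Lemma \ref{narrow}(1), the inequalities $\bar\lambda'(\operatorname{int}Z)>0$ and $\bar\lambda'(Z)<1$ hold for all $\lambda'$ near $\lambda$ with marginal $P$. A typical fiber contains a point with such a profile. By Lemma \ref{narrow}(2) its orbit enters $Z$. This contradicts \eqref{enter}.

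(2) The fiberwise closure $Z$ of $B_U$ is forward invariant. For every open $U'$ with $\lambda\in U'\subset U$, a typical fiber contains a point with a profile $\lambda'\in U'$. This point lies in $Z$, so $\bar\lambda'(Z)=1$ by \eqref{enter}. Lemma \ref{narrow}(1) gives $\nu(Z)=1$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{select}]
Let all profiles over $\om$ lie in $\cR$. Take a profile $\lambda=\lim_j\hat\E_{n_j}(\om,x)$ and put $\nu=\bar\lambda$. Then $\nu(X_\nu)>0$. So the least $\beta\in[0,1]$ with $\lambda((\beta,1]\times X_\nu)=0$ is positive.

Along the times $\lfloor\beta n_j\rfloor$ we obtain another profile $\lambda'$. It is the restriction of $\lambda$ to times in $[0,\beta]$, rescaled to $[0,1]$ and normalized. The limit measure $\nu'=\bar\lambda'$ satisfies $\nu'\le\nu/\beta$. Hence $X_\nu\subset X_{\nu'}$ on almost every fiber. For $a<1$, the minimality of $\beta$ gives
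\[
\lambda'((a,1]\times X_{\nu'})\ge\beta^{-1}\lambda((a\beta,\beta]\times X_\nu)>0.
\]
Since $h_{\nu'}(F)>0$ by hypothesis, $\nu'$ is admissible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $C$ be the set of $a>0$ such that, with positive probability, some continuum $J$ has $\sigma_\om(J)>0$ and $g_\om(J)\le a$. Then $1\in C$. Put $c=\inf C$. Applying this definition along the orbit of $\om$ gives (1).

We claim that
\begin{equation}\label{star}
\text{for $a\in C$, $\sigma$-a.e.\ point is interior to a continuum with $g_\om\le a$.}
\end{equation}
Let $Z_\om$ be the closure of the union of the continua with $\sigma_\om(J)\ge\delta$ and $g_\om(J)\le a$. By \eqref{mono}, $Z$ is forward invariant. For small $\delta$ we have $\nu(\operatorname{int}Z)>0$, because continua have finite boundary and $\sigma_\om$ has no atoms. Lemma \ref{R}(1) gives $\nu(Z)=1$, and Lemma \ref{graph}(1) gives \eqref{star}.

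\emph{The number $c$ is positive.} Suppose that $c=0$. Fix $\ep>0$ and a $\sigma$-typical point $(\om,y)$. By \eqref{freq}, choose $\delta$ so that the $(\sigma,0,\delta,\ep)$-safe points have frequency greater than $1-\ep$ along its orbit. By \eqref{star}, $y$ is interior to a continuum $J$ with $g_\om(J)<\delta$. No image of $J$ is $(\sigma,0,\delta)$-heavy. So at every safe time $i$, the set $F^i_\om J$ lies within $\ep$ of $F^i_\om y$. Thus $J\subset D_n(\om,y,\ep)$ for large $n$. Since $\nu_\om(J)>0$, we get $h_\ep(\om,y)=0$. Hence $h_\ep=0$ $\nu$-a.e.\ for every $\ep$, contradicting Lemma \ref{local}.

\emph{The infimum is attained.} Let $k\ge1$. Consider the set of $\om$ that carry a continuum with $\sigma_\om(J)\ge c/2$ and $g_\om(J)\le c+1/k$. By (1) it has positive measure. It is forward invariant, so it has full measure. Each such continuum contains one of the finitely many arcs of Lemma \ref{graph}(2) for $\delta=c/2$. For a.e.\ $\om$, one of these arcs occurs for infinitely many $k$. It has positive mass and $g_\om\le c$. So $c\in C$, and (2) follows from \eqref{star} and (1).

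\emph{Proof of (3).} Let $\eta>0$. By (1) and Lemma \ref{graph}(2), there are $T$ and a set $A$ of positive measure over which $F^T_\om$ maps every continuum of $\sigma_\om$-mass at least $\delta$ onto one of mass at least $c-\eta$. By the ergodic theorem, for a.e.\ $\om$ and all large $L$, the orbit of $\om$ visits $A$ at some time in $[L',L-T]$. Now use \eqref{mono} before and after these $T$ steps. It is enough to consider rational $\delta,\ga,\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{safe}]
Let $Z^k_\om$ be the closure of the union of the continua with $\nu_\om(J)\ge1/k$ and $g_\om(J)=0$. This random set is forward invariant. By Lemma \ref{graph}(1), $\sigma(Z^k)=0$, so $\nu(Z^k)<1$. Let $S^k$ be the interior of the union of $Z^k$ with the set of $(\nu,k,1/k,\ga)$-safe points. The sets $S^k$ increase with $k$. It is enough to show that their union has full $\nu$-measure. We then take $k$ large, $S=S^k$, $Z=Z^k$, $N=k$ and $\delta=1/k$.

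Let $(\om,y)$ be $\nu$-typical. Choose $r<\ga/2$ so small that the closed $r$-ball around $y$ is a star with no vertex except possibly $y$. It consists of finitely many arms starting at $y$. Either $y$ is an atom of $\nu_\om$, or every arm has positive $\sigma_\om$-mass.

An arm with $g_\om>0$ has an image of positive $\sigma$-mass. Since the fiber measures of $\sigma$ have no atoms, this remains true after a small neighborhood of $y$ is removed from the arm. So we can choose $r'<r$ and $k$ such that, for each arm with $g_\om>0$, the part at distance at least $r'$ from $y$ is $(\nu,k,1/k)$-heavy. If $y$ is an atom, we also require $\nu_\om\{y\}\ge1/k$.

Let $d(x,y)<r'$ and $x\notin Z^k_\om$. Let $J\ni x$ be a continuum that reaches distance $\ga$ from $x$. Then $J$ contains an arc in the star from $x$ to the tip of some arm. If this arm has $g_\om>0$, then $J$ contains its outer part and is heavy. If it has $g_\om=0$, then $y$ is an atom and the arm lies in $Z^k_\om$. In that case $x$ is on another arm, so $y\in J$, and $J$ is again heavy. Thus $(\om,x)$ is safe, and $(\om,y)\in S^k$.
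\end{proof}

\begin{proof}[Proof of Lemma \ref{switch}]
\emph{Reduction to a fixed configuration.} By the ergodic theorem, $\E_L(\om,x)$ converges $\sigma$-a.e. Up to a null set, split $X_\nu$ into finitely many Borel sets $X$ with two properties. On $X$ this limit is at distance less than $\ga$ from a fixed measure $m$, and $\min(h_\ep,H)$ oscillates by less than $\ga/2$. Fix one of these sets and put $s=\sup_Xu$. Either $s=0$, or $h_\ep>s$ on $X$.

Fix a typical $\om$. For $\sigma_\om$-a.e.\ $y\in X_\om$ there is a closed rational arc $Q$ containing disjoint rational arcs $A^-,V,A^+$, in this order, with $A^\pm$ closed and $V$ open, such that
\[
y\in V,\qquad\nu_\om(Q)<\delta,\qquad g_\om(Q)=c,\qquad\sigma_\om(A^\pm\cap X_\om)>0.
\]
This follows from Lemma \ref{growth}(2), since $y$ is not an atom and its one-sided neighborhoods meet $X_\om$ in positive mass. There are countably many such configurations. By dominated convergence, it suffices to show for each of them that
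\begin{equation}\label{goal}
\sigma_\om\{y\in V\cap X_\om:\ b_L(\om,y)<e^{sL}\}\to0.
\end{equation}

\emph{Many branches.} Let $A$ be $A^-$ or $A^+$. By \eqref{freq} and Egorov's theorem, there are $\delta'\in(0,\sigma_\om(A))$ and $Y\subset A\cap X_\om$ with $\sigma_\om(Y)>0$ such that, for all large $L$ and all $z\in Y$:
\begin{itemize}
\item $\rho(\E_L(\om,z),m)<\ga$;
\item at most $\ga L$ of the first $L$ iterates of $(\om,z)$ are not $(\sigma,0,\delta',\ga)$-safe;
\item if $s>0$, then $\nu_\om(D_L(\om,z,\ep))\le e^{-sL}/L$.
\end{itemize}
Let $Y_L\subset Y$ be maximal with $z'\notin D_L(\om,z,\ep)$ for distinct $z,z'\in Y_L$. It is finite and nonempty. The sets $D_L(\om,z,\ep)$ with $z\in Y_L$ cover $Y$. So if $s>0$, then $\#Y_L\ge\sigma_\om(Y)Le^{sL}\ge2e^{sL}$ for large $L$.

For $z\in Y_L$, apply Lemma \ref{follow} to $A$ and $z$ for $L'=\lceil(1-\ga)L\rceil$ steps, using $(\sigma,0,\delta')$-heavy continua. We obtain a compact set $E_z\subset A$. Its points are within $\ga$ of the orbit of $z$ at all but $2\ga L$ of the first $L$ times. Hence their empirical measures are $4\ga$-close to $m$.

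Since $4\ga<\ep$, two distinct points $z,z'\in Y_L$ are more than $\ep$ apart at some time that is exceptional for neither. So $E_z$ and $E_{z'}$ are at $d^L_\om$-distance at least $\ep-2\ga>\ep/2$.

\emph{Most orbits can be rejoined.} By Lemma \ref{growth}(3), each $F^L_\om E_z$ is a continuum of $\sigma_{\theta^L\om}$-mass at least $c-\eta_L$, where $\eta_L\to0$ does not depend on $z$. So it is large for large $L$. It lies in $F^L_\om Q$, whose mass is at most $g_\om(Q)=c$. Its boundary is finite. The invariance of $\sigma$ now gives
\[
\sigma_\om\{y\in Q:\ F^L_\om y\notin\operatorname{int}F^L_\om E_z\}\le\sigma_{\theta^L\om}(F^L_\om Q\setminus F^L_\om E_z)\le\eta_L.
\]
Average over $z\in Y_L$ and apply Markov's inequality. Outside a set of $y\in Q$ of mass at most $2\eta_L$, the point $F^L_\om y$ is interior to $F^L_\om E_z$ for at least half of the $z\in Y_L$. The number of such $z$ is then at least $e^{sL}$. This also holds when $s=0$, since that number is a positive integer.

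Suppose that $y\in V\cap X_\om$ has this property for both $A^-$ and $A^+$, and that $\rho(\E_L(\om,y),m)<\ga$. These conditions are open in $y$. So every sufficiently small rational arc $W\ni y$ is a switch of multiplicity $\lceil e^{sL}\rceil$. The mass of the remaining points of $V\cap X_\om$ tends to $0$. This proves \eqref{goal}.
\end{proof}

\end{document}
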